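# Broadcasting in strips: short proofs, and hardness for every width above √3

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $P$ be a set of $n$ points in a horizontal strip of width $w$, with a source $s\in P$. The graph $G$ joins points at distance at most 1. Given a set $D\subseteq P$ of *active* points with $s\in D$, the *depth* of $p$ is the length of a shortest $s$–$p$ path whose vertices, except possibly $p$, are active. We call $D$ a *broadcast set* if all depths are finite. Equivalently, $D$ is a connected dominating set containing $s$. It is an *$h$-hop broadcast set* if all depths are at most $h$, where $h$ is part of the input. The goal is to minimize $|D|$.

The main result of de Berg, Bodlaender and Kisfaludi-Bak [1] classifies both problems by strip width. We prove all four parts of that classification, two of them in stronger form.

**Theorem.**

- **(A)** For every fixed $w>\sqrt3$, deciding whether there is an $h$-hop broadcast set of size at most $K$ is NP-complete.
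- **(B)** For $w\le\sqrt3/2$, a minimum $h$-hop broadcast set can be found in $O(n^5)$ time.
- **(C)** For $w\le\sqrt3/2$, a minimum broadcast set can be found in $O(n\log n)$ time.
- **(D)** For $w\ge1$, minimum broadcast and minimum connected dominating set can be solved in $n^{O(w)}$ time. With unrestricted width, both are W[1]-hard in the solution size $K$. Under the Exponential Time Hypothesis (ETH), neither has an $f(w)n^{o(w)}$ or $f(K)n^{o(\sqrt K)}$ algorithm.

**Previous results.** The paper [1] proves (A) for width 40, (B) with time $O(n^6)$, and (C) and (D) as stated. I know of no later improvement or simplification. The comparison below refers to its arXiv version.

**What is new.** The largest simplification is in (A), the most intricate proof in [1].

| Part | Proof in [1] | Proof here |
|---|---|---|
| (A) | Turns, level correction, tapes, side strings, clause gadgets, and crossing and branching gadgets built from the W[1]-hardness construction | Noncrossing rows given by one coordinate formula; clauses are checked by a fixed-point argument |
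| (B) | Four solution types, computed separately, and a 2-hop subroutine | One exchange argument and one dynamic program |
| (C) | Structure lemma by repeated single and double swaps | Same algorithmic outline, with the structure lemma proved by counting |
| (D), lower bounds | A gadget of 32 blocks and 72 extra disks per grid position | One cluster and one group of tests per position, directly from Clique |

The upper bound in (D) is essentially the argument of [1] and is included for completeness. No result of [1] is used. Its auxiliary one-sided and 2-hop algorithms are not needed and are not reproved. I make no claim about $h$-hop broadcast for $\sqrt3/2<w\le\sqrt3$.

**Borrowed ideas.** Forcing parallel shortest paths, and choosing parents by horizontal reach to obtain an interval recursion, come from [1]. Threshold tests and cycles of inequalities come from Marx [2]. Tiling with inequalities is due to Marx and Sidiropoulos [3], and was applied to Steiner trees in disk graphs in [4]. Repeating a formula until a monotone state stabilizes comes from [5].

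We write $[k]=\{1,\dots,k\}$. Algorithms use the real RAM, and the reductions produce rational coordinates.

## 2. Proof of (A)

Membership in NP follows by breadth-first search. We reduce from CNF-SAT.

Each variable gets a row of tiny cells. The hop bound and the budget force a solution to consist of one path along each row. A point on such a path encodes a truth value $v$ and a pointer $b$, meaning "variable $b$ satisfies the current clause". Row $i$ may point to itself only if this statement is true. The geometry makes the pointers nondecreasing from row to row, so some row must point to itself. Only neighbouring rows are compared, so nothing has to cross.

### Construction

Let the variables be $\xi_1,\dots,\xi_k$. Write out the nonempty list of clauses $k+1$ times in succession, obtaining $C_1,\dots,C_m$.

Rational points are dense on the unit circle and $w>\sqrt3$. So we can fix rationals $\alpha,r$ with
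$$\alpha^2+r^2=1,\qquad 0\le\alpha<\tfrac12,\qquad 0<2r<w.$$
For $w>2$, and in particular for $w=40$, take $\alpha=0$ and $r=1$. With $A$ a sufficiently large integer depending only on $w$, put
$$M=2(m+1)k,\qquad \varepsilon=\frac1{AM^2},\qquad h=1+\frac{mk}{\varepsilon^2},\qquad K=1+k(h-1).$$

**Rows and columns.** There are rows $i\in[k]$ and columns $t\in[h]$. Put $j(t)=\lceil t\varepsilon^2/k\rceil$. A column $t<h$ belongs to clause $C_{j(t)}$, and $j(h)=m+1$.

The columns $t=1+q/\varepsilon^2$, for $q=0,\dots,mk$, are *checkpoints* with *gap* $g=q\bmod k$. Thus each clause has checkpoints with gaps $0,\dots,k-1$, in this order. At a checkpoint, row $i$ has height
$$Y_i(t)=\begin{cases}-r-(g-i)\varepsilon,& i\le g,\\ \phantom{-}r+(i-g-1)\varepsilon,& i>g.\end{cases}$$
Between checkpoints, interpolate linearly. Since $|Y_i(t)|\le2$, we have
$$Y_{i+1}(t)-Y_i(t)\ge\varepsilon,\qquad |Y_i(t+1)-Y_i(t)|\le4\varepsilon^2.\tag{1}$$

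**Cells.** A *state* is a pair $(v,b)\in\{0,1\}\times[k]$. In row $i$ and column $t$ it is represented by the point
$$\bigl(\,t(1-\varepsilon^3/2)-\ell\varepsilon^3,\;\;Y_i(t)-b\varepsilon^2\,\bigr),\qquad\text{where }\ \ell=(mv+j(t))k+b.$$
We call $\ell\in[M]$ its *lag*. For $t<h$, lags order the triples $(v,j(t),b)$ lexicographically.

For $t<h$, *cell* $(i,t)$ contains every state with $b\ne i$. It contains $(v,i)$ exactly when setting $\xi_i=v$ makes a literal of $C_{j(t)}$ true. Cell $(i,h)$ contains only $(1,k)$, which has the maximum lag $M$.

**Tests and source.** To each checkpoint column $t$ with gap $g\ge1$, add the *tests*
$$\bigl(\,t(1-\varepsilon^3/2)+\alpha,\;\;-(c+\tfrac12)\varepsilon^2\,\bigr),\qquad c\in[k].$$
Finally, $s=(\frac12,r)$ forms column 0.

The construction takes polynomial time and fits in width $2r+4k\varepsilon\le w$.

### The graph

**Lemma 1.**

1. Each cell is a clique, and the neighbours of $s$ are exactly the points of column 1.
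2. All other edges between different columns join cells $(i,t)$ and $(i,t+1)$. Points of these cells, with lags $\ell$ and $\ell'$ respectively, are adjacent if and only if $\ell\le\ell'$.
3. At a checkpoint with gap $g\ge1$, the cell points adjacent to test $c$ are those of row $g$ with $b\le c$ and those of row $g+1$ with $b>c$.

*Proof.* Part 1, and the absence of edges between nonconsecutive columns, are immediate from the coordinates.

A test and a point of a neighbouring column have $|\Delta x|\ge1-\alpha-\varepsilon$ and $|\Delta y|\ge r-\varepsilon$. They are nonadjacent for large $A$, because $(1-\alpha)^2+r^2=2-2\alpha>1$.

Cell points in consecutive columns have $\Delta x=1-(\ell'-\ell+\frac12)\varepsilon^3$.

- In the same row, (1) gives $|\Delta y|\le(k+4)\varepsilon^2\le M\varepsilon^2$, so $\Delta y^2\le\varepsilon^3/2$. If $\ell\le\ell'$, then $\Delta x^2\le1-\varepsilon^3/2$ and the points are adjacent. Otherwise $\Delta x>1$.
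- In different rows, (1) gives $|\Delta y|\ge\varepsilon-M\varepsilon^2\ge\varepsilon/2$. The squared distance is at least $1-2M\varepsilon^3+\varepsilon^2/4>1$.

For part 3, test $c$ and a point of row $i$ in its column have $|\Delta x|=\alpha+\ell\varepsilon^3$ and
$$|\Delta y|=r+\begin{cases}(g-i)\varepsilon+(b-c-\frac12)\varepsilon^2,&i\le g,\\ (i-g-1)\varepsilon+(c+\frac12-b)\varepsilon^2,&i>g.\end{cases}$$
In the two listed cases $|\Delta y|\le r-\varepsilon^2/2$, so the squared distance is at most $1+2M\varepsilon^3-\varepsilon^2/2<1$. In all other cases $|\Delta y|>r$, so it exceeds $\alpha^2+r^2=1$. ∎

### Correctness

Suppose $(v_1,\dots,v_k)$ satisfies the formula. For each $C_j$, choose the index $\beta_j$ of a variable that satisfies it. Activate $s$ and the state $(v_i,\beta_{j(t)})$ in every cell $(i,t)$ with $t<h$. These $K$ points exist.

Lags are nondecreasing along each row, so the active points of column $t$ have depth $t$, and the points of column $h$ have depth $h$. For $t<h$, the active points of column $t$ dominate its cells. They also dominate its tests, since all their pointers agree. Hence all depths are at most $h$.

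Conversely, let $D$ be an $h$-hop broadcast set with $|D|\le K$. A path that reaches cell $(i,h)$ within $h$ hops advances one column at every step. By Lemma 1 it stays in row $i$ and has nondecreasing lags. These $k$ paths already use $K$ active points, so nothing else is active. Let $(v_i(t),b_i(t))$ be the active state in cell $(i,t)$, for $t<h$.

Since lags are nondecreasing, each $v_i(t)$ changes at most once. So in the columns of one of the $k+1$ copies of the formula, every $v_i(t)$ has a constant value $v_i$. We show that these values satisfy the formula.

Fix a clause of that copy, with checkpoints $t_0<\dots<t_{k-1}$. In its columns $v_i(t)$ and $j(t)$ are constant, so $b_i(t)$ is nondecreasing in $t$. Also $b_i(t_i)\le b_{i+1}(t_i)$ for $1\le i<k$, since otherwise test $c=b_{i+1}(t_i)$ of column $t_i$ has no active neighbour. Therefore $f(i)=b_i(t_{i-1})$ satisfies
$$f(i)\le b_i(t_i)\le b_{i+1}(t_i)=f(i+1).$$
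A nondecreasing map $f:[k]\to[k]$ has a fixed point, namely the least $i$ with $f(i)\le i$. For this $i$, cell $(i,t_{i-1})$ contains the state $(v_i,i)$. So $\xi_i=v_i$ satisfies the clause. This proves (A). ∎

## 3. Narrow strips

Let $w\le\sqrt3/2$ and $x(s)=0$. Distinct points whose $x$-coordinates differ by at most $\frac12$ are adjacent. Let $N$ be the set of neighbours of $s$. The points outside $N\cup\{s\}$ form a set $L$ with $x<-\frac12$ and a set $R$ with $x>\frac12$. No edge joins $L$ to $R$.

Order $P$ by $y$-coordinate, breaking ties arbitrarily. Intervals, prefixes and suffixes refer to this order. We state everything for $R$, and use mirror images for $L$.

The main tool is a relaxation of adjacency. For $u\in P$ and $p\in R$, put
$$e(u,p)=x(u)+\sqrt{1-(y(u)-y(p))^2}-x(p).$$
Say that $u$ *passes* $p$ if $e(u,p)\ge0$. A set $X$ passes a set $Y$ if each point of $Y$ is passed by some point of $X$.

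**Lemma 2.**

1. If $u$ is adjacent to $p$, or $x(p)\le x(u)+\frac12$, then $u$ passes $p$. If $u$ passes $p$, then $x(p)\le x(u)+1$.
2. If an active point $u$ passes $p$, then $\operatorname{depth}(p)\le\operatorname{depth}(u)+1$.
3. If $X$ passes $Y$, there is a nondecreasing map $\pi:Y\to X$ such that $\pi(p)$ passes $p$ for all $p\in Y$.

*Proof.* Part 1 follows from the definition, as the square root lies in $[\frac12,1]$.

For part 2, if $x(p)\ge x(u)$ then $|up|\le1$. Otherwise $0<x(p)<x(u)$. A shortest active path from $s$ to $u$ then has a vertex within horizontal distance $\frac12$ of $p$, and hence within distance 1.

For part 3, concavity of $\sqrt{1-y^2}$ gives the Monge inequality
$$e(u,p)+e(u',p')\ge e(u,p')+e(u',p)\qquad(u<u',\ p<p').\tag{2}$$
Let $\pi(p)$ be the first maximizer of $e(\cdot,p)$ in $X$. If $p<p'$ and $\pi(p')<\pi(p)$, then $u=\pi(p')$ and $u'=\pi(p)$ violate (2). ∎

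### Proof of (B)

The case $h=1$ is trivial, and we may assume $h\le n$. The next lemma puts all of $R$ in one final layer. This is what removes the need for separate solution types.

**Lemma 3.** Let $D$ be a minimum $h$-hop broadcast set with $h\ge2$, and let $X_1=D\cap N$. For some $1\le k<h$ there are sets $X_2,\dots,X_k\subseteq R$, whose sizes sum to at most $|D\cap R|$, with the following property. If $X_{k+1}=R$, then $X_d$ passes $X_{d+1}$ for every $d\in[k]$.

*Proof.* For $d\ge2$, let $D_d$ be the set of points of $D\cap R$ of depth $d$. Let $k$ be the largest $d$ with $D_d\ne\emptyset$, or $k=1$ if there is none. Active points of depth $h$ are useless, so $k<h$.

A point of $R$ of depth 2 has a neighbour in $X_1$. One of depth $d+1\ge3$ has a neighbour in $D_d$. Hence $D_2,\dots,D_k$ are nonempty, and all points of $R$ have depth at most $k+1$.

For $d=k,\dots,2$ we construct $X_d$ from points of depth at most $d$, with $|X_d|\le|D_d|$. If $D_d$ passes $X_{d+1}$, take $X_d=D_d$. Otherwise take $X_d=\{p\}$, where $p$ is a rightmost point of $X_{d+1}$ not passed by $D_d$.

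This $p$ has no neighbour in $D_d$, so its depth is at most $d$. It passes the points of $X_{d+1}$ not passed by $D_d$, since none lies to its right. It also passes every $q$ passed by some $u\in D_d$, since
$$x(q)\le x(u)+1<x(p)+\tfrac12.$$
Finally, all points of $X_2$ have depth 2, so $X_1$ passes $X_2$. ∎

**The dynamic program.** For $u\in P$, an interval $I$ of $R$, and $1\le d<h$, let $F^+_d(u,I)$ be the minimum of the following options, or $\infty$ if none applies:

- $0$, if $u$ passes every point of $I$ (in particular if $I$ is empty);
- $F^+_d(u,I')+F^+_d(u,I'')$, for a split of $I$ into two nonempty intervals;
- $1+F^+_{d-1}(v,I)$, if $d\ge2$, for a point $v\in R$ passed by $u$.

Define $F^-$ likewise for $L$. Write $L(i',i]$ for the points of $L$ of ranks $i'+1,\dots,i$, and similarly for $R$. Put $B(0,0)=1$ and
$$B(i,j)=\min\Bigl\{B(i',j')+1+F^-_{h-1}\bigl(u,L(i',i]\bigr)+F^+_{h-1}\bigl(u,R(j',j]\bigr)\Bigr\}.$$
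The minimum is over $u\in N$, $0\le i'\le i$ and $0\le j'\le j$, with $(i',j')\ne(i,j)$.

There are $O(n^4)$ entries $F^\pm$, each taking $O(n)$ time, and $O(n^2)$ entries $B$, each taking $O(n^3)$ time. It remains to show that $B(|L|,|R|)$ is the optimum.

By induction and Lemma 2(2), if $u$ is active, then activating at most $F^\pm_d(u,I)$ further points gives every point of $I$ depth at most $\operatorname{depth}(u)+d$. So if $B(|L|,|R|)$ is finite, backtracking yields an $h$-hop broadcast set of at most that size.

Conversely, apply Lemma 3 to an optimal $D$, and join consecutive layers by the maps of Lemma 2(3). Treat occurrences of a point in different layers as different nodes. We obtain a forest with roots $X_1$. Since the maps are nondecreasing, the last-layer descendants of each node $u\in X_d$ form an interval $I$ of $R$, which is partitioned by the intervals of its children.

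By downward induction on $d\le k$, the value $F^+_{h-d}(u,I)$ is at most the number of proper descendants of $u$ outside the last layer. The same holds for $L$, with the same roots. On both sides, the roots' intervals appear in the order of the roots. Using the roots in this order in the recurrence for $B$, and skipping those with two empty intervals, gives
$$B(|L|,|R|)\le1+|X_1|+|D\cap L|+|D\cap R|=|D|.\qquad∎$$

### Proof of (C)

Let $Q^+$ be the set of points that pass all of $R$, and let $\delta^+(u)$ be the distance in $G$ from $u$ to $Q^+$. Define $Q^-$ and $\delta^-$ for $L$. Put
$$\Pi=\min_{u,v\in N}\bigl(|\{s,u,v\}|+\delta^-(u)+\delta^+(v)\bigr).$$
If $\Pi$ is finite, then by Lemma 2(2), $s$ and the two corresponding shortest paths form a broadcast set of size at most $\Pi$.

**Lemma 4.** Every broadcast set $D$ has $|D|\ge\Pi$, unless $D=\{s\}$ or $D$ consists of $s$ and two points of $N$.

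*Proof.* Assume $D\ne\{s\}$, so that $X=D\cap N$ is nonempty. Put $\rho^+=|D\cap R|$ and $\rho^-=|D\cap L|$. We claim that the right side has one of two types:

- Type 0: some point of $X$ has $\delta^+\le\rho^+$.
- Type 1: $\rho^+=0$, and two points of $X$ have $\delta^+\le1$.

If $R=\emptyset$, we have type 0. Otherwise let $z$ be a rightmost point of $R$, so $z\in Q^+$. Let $v$ be an active neighbour of $z$. A shortest active path from $s$ to $v$ consists of $s$, one point of $X$, and then only points of $D\cap R$. So if $v\in Q^+$, we have type 0.

Suppose instead that $v$ does not pass some $p\in R$. Then $x(p)>x(v)+\frac12\ge x(z)-\frac12$, so $p\in Q^+$. Also $p$ has an active neighbour $v'\ne v$. Take shortest active paths to $v$ and to $v'$. Each reaches $Q^+$ with one more step, so if either misses a point of $D\cap R$, we have type 0. If neither does, then $D\cap R$ is empty, since otherwise both would end at its deepest point. Then $v,v'\in X$ give type 1. This proves the claim.

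Let $\tau^+,\tau^-$ be the types of the two sides, and put $\tau=\tau^++\tau^-$. We have sets $X^\pm\subseteq X$ of $\tau^\pm+1$ points, on which $\delta^\pm\le\rho^\pm+\tau^\pm$. Recall that $|D|=1+|X|+\rho^-+\rho^+$.

If $X^+$ and $X^-$ are disjoint, then $|X|\ge\tau+2$, and $\Pi\le3+\tau+\rho^-+\rho^+\le|D|$. If they intersect, then $\Pi\le2+\tau+\rho^-+\rho^+$, which is at most $|D|$ unless $|X|\le\tau$. That exception forces $\tau^+=\tau^-=1$, and hence $|X|=2$ and $D=X\cup\{s\}$. ∎

The set $\{s\}$ is feasible exactly when $L=R=\emptyset$. It remains to compute $\Pi$ and to look for a feasible triple $\{s,u,v\}$ with $u,v\in N$. We then return the smallest solution found, if there is one. We use two standard tools:

- All row minima of an $a\times b$ matrix satisfying (2), with entries computable in constant time, can be found in $O(a+b)$ time [6].
- A set of $a$ points in the plane can be preprocessed in $O(a\log a)$ time for nearest-neighbour queries in $O(\log a)$ time [7].

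*Prefixes and suffixes.* For all $u\in P$ simultaneously, we binary-search for the first point of $R$ that $u$ does not pass. Compute the minimum of $e(u,\cdot)$ over the lower half of $R$, for every $u$. Points $u$ with a negative minimum recurse on the lower half, and the others on the upper half. Each recursion level takes $O(n)$ time.

Thus in $O(n\log n)$ time we get the length $\mathrm{pre}^+(u)$ of the longest prefix of $R$ passed by $u$. In the same way we get the suffix length $\mathrm{suf}^+(u)$, and $\mathrm{pre}^-(u)$ and $\mathrm{suf}^-(u)$ for $L$. These values also identify $Q^\pm$.

*Triples.* By Lemma 2, $\{s,u,v\}$ is feasible exactly when, possibly after exchanging $u$ and $v$,
$$\mathrm{pre}^+(u)+\mathrm{suf}^+(v)\ge|R|\quad\text{and}\quad\mathrm{pre}^-(u)+\mathrm{suf}^-(v)\ge|L|.$$
In linear time, tabulate for each $j$ the maximum of $\mathrm{suf}^-(v)$ over $v\in N$ with $\mathrm{suf}^+(v)\ge j$. Each $u$ then needs one lookup.

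*Distances.* Run breadth-first search from $Q^+$ and from $Q^-$, in the manner of [1, 8]. Cut the strip into half-open slabs of length $\frac12$. Each slab is a clique, so it meets at most two search layers. To find the next layer, build a nearest-neighbour structure for the current layer, and query the points at most two slabs away from a slab meeting it. Each point is queried at most ten times per search, so the searches take $O(n\log n)$ time.

Finally, compute $\Pi$ by comparing the best choice with $u=v$ against the choice that minimizes $\delta^-$ and $\delta^+$ separately. ∎

## 4. Proof of (D)

### Lower bounds

The problem $k$-Clique on $\nu$-vertex graphs is W[1]-hard, and under ETH it has no $f(k)\nu^{o(k)}$ algorithm [9]. Take an instance on the vertex set $[\nu]$ with at least one edge, and put $\kappa=2k$.

**From cliques to tilings.** Let $\sigma_i=1$ for $i\le k$ and $\sigma_i=-1$ for $i>k$. For $i,j\in[\kappa]$, let $S_{ij}$ consist of the pairs $(\sigma_jz,-\sigma_iz')$, where the vertices $z,z'$ are equal if $i\equiv j\pmod k$ and adjacent otherwise. A *tiling* chooses $(a_{ij},b_{ij})\in S_{ij}$ so that
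$$a_{ij}\le a_{i+1,j},\qquad b_{ij}\le b_{i,j+1}$$
whenever the indices are in range.

A clique $z_1,\dots,z_k$ gives the tiling $(\sigma_jz_j,-\sigma_iz_i)$, where $z_{i+k}=z_i$.

Conversely, given a tiling and $i\in[k]$, walk around the square with corners $(i,i)$, $(i+k,i)$, $(i+k,i+k)$, $(i,i+k)$, in this order. Read $z$ on horizontal sides and $z'$ on vertical sides. The two agree at the corners, and the signs make the value read nondecreasing all the way round. So it is a constant $z_i$. For $i<j\le k$, position $(i+k,j)$ lies on a vertical side of square $i$ and a horizontal side of square $j$. Hence $z_i$ and $z_j$ are adjacent, and we have a clique.

**From tilings to points.** Add $\nu+1$ to all entries, so that $S_{ij}\subseteq[M]^2$ with $M=2\nu+1$. Put $W=M+2\kappa$ and $\varepsilon=1/(2W^2)$. For $i\in[\kappa]$, create the groups
$$C_{ij}=\bigl\{\bigl(i-(a+\tfrac i2)\varepsilon,\;2j-b\varepsilon\bigr):(a,b)\in S_{ij}\bigr\}\qquad(1\le j\le\kappa),$$
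$$T_{ij}=\bigl\{\bigl(i+i\varepsilon,\;2j+1-(c+\tfrac12)\varepsilon\bigr):c=0,\dots,M\bigr\}\qquad(0\le j\le\kappa).$$
In $T_{i0}$ keep only the test $c=0$, and in $T_{i\kappa}$ keep only $c=M$.

Add a *spine*, the path of points $(0,y)$ for $y\in[2\kappa]$, and let $s$ be one of them. Attach a degree-one point to each spine point, at $(-1,y)$ for even $y$ and at $(-\frac12,y)$ for odd $y$.

Each group is a clique, and lies within $W\varepsilon<\frac1{10}$ of its own integer point in each coordinate. So among groups and spine points, only those at neighbouring integer points can be joined. For two such points, not both on the spine, consider the direction joining their integer points. The offset across this direction has square at most $W^2\varepsilon^2=\varepsilon/2$. The offset along it differs from 1 by at least $\varepsilon/2$. So the points are adjacent exactly when the latter offset is less than 1. This gives precisely the following edges:

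- $(0,2j)$ is adjacent to all of $C_{1j}$.
- $(a,b)\in C_{ij}$ is adjacent to $(a',b')\in C_{i+1,j}$ when $a\le a'$.
- Test $c$ of $T_{ij}$ is adjacent to the points of $C_{ij}$ with $b\le c$, and to the points of $C_{i,j+1}$ with $b>c$.

A set consisting of the spine and one point from each $C_{ij}$ is therefore connected exactly when the $a$-inequalities hold. It is dominating exactly when the $b$-inequalities hold. Its size is $K=\kappa^2+2\kappa$.

Every connected dominating set $D$ of size at most $K$ has this form. It contains the spine, because of the degree-one points. For each $i$, it meets at least one of any two consecutive groups in the sequence
$$T_{i0},\,C_{i1},\,T_{i1},\,\dots,\,C_{i\kappa},\,T_{i\kappa},$$
because it dominates the tests $c=0$ and $c=M$. So $D$ has at least $\kappa$ points in these $2\kappa+1$ groups, with equality only if it has one in each $C_{ij}$. The budget forces equality for every $i$.

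Thus a $k$-clique exists if and only if there is a connected dominating set of size at most $K$, and every such set contains $s$. The reduction takes polynomial time, the width is $O(k)$, and $K=O(k^2)$. All the lower bounds follow, for both problems. ∎

### Upper bound

Partition the plane into half-open squares of side $\frac12$. The points in each square form a clique, with edges to at most 24 other squares.

A minimum broadcast set $D$ has at most 49 points in any square $Q$. To see this, take one point of $P\cap Q$, choosing $s$ if possible. For each other square joined to $Q$ by an edge of $G$, add both ends of one such edge. The resulting set $H$ is connected, has at most 49 points, and dominates everything that $D\cap Q$ dominates. Hence $(D\setminus Q)\cup H$ is again a broadcast set, and the bound follows.

We may assume that $G$ is connected. Then $P$ occupies at most $n$ consecutive half-open slabs of length 1. Edges join only equal or consecutive slabs, and $D$ has $O(w)$ points in each slab.

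Sweep the slabs from left to right, with two empty slabs added at each end. A state records:

- the chosen points in the last two slabs;
- their partition by components of the set chosen so far;
- the number of finished components, meaning those that miss these two slabs, which must be at most one.

A transition chooses $O(w)$ points of the next slab, including $s$ if it lies there. It checks that the preceding slab is dominated, and updates the components. Keep a smallest partial solution for each state, and at the end accept exactly one finished component.

There are $n^{O(w)}$ states and transitions. Trying every source solves connected dominating set. This completes the proof of the theorem. ∎
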